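\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\nr}{\operatorname{nr}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Dimension formulas for Siegel modular forms\\ of weight $\det^2\otimes\,\Sym^j$ and levels $3$ and $4$}
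\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the Siegel modular forms of degree $2$ and non-cohomological weight $\det^2\otimes\Sym^j$, for every $j>0$ and every congruence subgroup of level at most $4$. All of them are quaternary theta series, and this gives closed formulas for the dimensions of the spaces of modular forms and of cusp forms. The main step is to show that no automorphic representation of general type occurs. This is false in level $5$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $M_{k,j}(\Gamma)$ be the space of Siegel modular forms of degree $2$ and weight $\det^k\otimes\Sym^j$ for a congruence subgroup $\Gamma$, and let $S_{k,j}(\Gamma)$ be the subspace of cusp forms. Roy, Schmidt and Yi \cite{RSY} computed both dimensions for $j=0$ and eleven groups of level dividing $4$. The space $M_{2,0}(\Gamma_0'(4))$ lay outside their method, and Poor and Yuen showed in an appendix that it is zero.

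For $j>0$ and large $k$ one has the formulas of Tsushima \cite{Ts} and Wakatsuki \cite{Wa}. In level $2$, Bergstr\"om and Cl\'ery \cite{BC} cover all $k\geq3$. These methods compute an Euler characteristic, and for $k=2$ the representations of general type cancel out of it. Cl\'ery and van der Geer \cite{CG}, extending work of Ibukiyama, Wakatsuki and Uchida, proved $S_{2,j}(\Sp(4,\Z))=0$ for $j\leq52$. They conjectured that $S_{2,j}(\Gamma(2))$ is spanned by Yoshida lifts, and verified this for $j<12$.

We treat $k=2$, all $j>0$, and all groups of level at most $4$. Let $(p,N)$ be $(2,4)$ or $(3,3)$. Let $\cO$ be a maximal order in the quaternion algebra $B$ ramified at $p$ and $\infty$, and let $\mathfrak P$ be its two-sided prime above $p$. Let $W$ be the isometry group of the lattice $\cO$, and let $\cH_j$ be the space of complex harmonic polynomials of degree $j$ on $B\otimes\R$. The finite quadratic module
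\[
D=\cO/N\mathfrak P^{-1},\qquad x\longmapsto\nr(x)/N,
\]
defines a Weil representation of $\Sp(4,\Z/N\Z)$ on $\C[D^2]$. For $\Gamma(N)\subset\Gamma\subset\Sp(4,\Z)$ we prove in Theorem~\ref{main} that
\begin{equation}\label{maineq}
\begin{split}
\dim M_{2,j}(\Gamma)&=\dim\big(\C[D^2]^\Gamma\otimes\cH_j\big)^W,\\
\dim S_{2,j}(\Gamma)&=\dim\big(\C[D^2]^\Gamma\otimes\cH_j\otimes\det\big)^W.
\end{split}
\end{equation}
Our results may be summarized in four points.
\begin{itemize}
\item Formula \eqref{maineq} holds for every subgroup of $\Sp(4,\Z/4\Z)$ and of $\Sp(4,\Z/3\Z)$, and for odd as well as even $j$. In level $4$ this includes local components of positive depth, which do not appear in \cite{RSY} or \cite{CG}.
\item We find $M_{2,j}(\Gamma(N))$ as a representation, and generating series for the dimensions (Table~\ref{series}). The conjecture of \cite{CG} is the special case $\Gamma=\Gamma(2)$.
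\item The vanishing theorem of Poor and Yuen holds for every $j$, and also for the paramodular groups $K(9)$ and $K(16)$.
\item No cusp form of weight $(2,j)$ and level at most $4$ is of general type (Theorem~\ref{noG}). Such forms exist in levels $5$ and $8$. We obtain no dimension formula for $\Gamma(N)$ with $N\geq5$.
\end{itemize}

The idea is the following. The $p$-adic Galois representation $\rho$ of an eigenform of weight $(2,j)$ has only two distinct Hodge--Tate--Sen weights. If its Sen operator $\Theta$ is semisimple, then $\Theta$ and complex conjugation $c$ both satisfy quadratic equations, so they preserve a non-zero subspace of dimension at most $2$. On the other hand, the geometry of the Siegel threefolds of levels $3$ and $4$ forces $\rho$ to be close to trivial over $\Q(\mu_N)$. For such $\rho$, a subspace preserved by $\Theta$ and $c$ is a subrepresentation.

Several ingredients are borrowed. Calegari and Mazur \cite{CM} used small Galois deformation rings to exclude Bianchi forms in many weights at once. Section~\ref{cohsec} uses Scholze's substitutes for the Hasse invariant \cite{Sch2}, and cup products with classes from the flag variety as in the work of Pan \cite{Pan1}. Pan also related semisimplicity of $\Theta$ to classicality in weight one. Section~\ref{redsec} follows Jorza, Mok \cite{Mok} and Boxer--Pilloni \cite{BP} for crystalline periods, and Ramakrishnan and Weiss \cite{Ws} for the use of $L$-functions. Like \cite{RSY}, we rely on Arthur's classification \cite{Ar,GT}.

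Section~\ref{sensec} concerns Sen operators, and Sect.~\ref{cohsec} contains the geometric input. We exclude general type in Sect.~\ref{Gsec} and derive the dimension formulas in Sect.~\ref{thetasec}. The tables are in the appendix.

\section*{Notation and preliminaries}
Congruence subgroups and types of local representations are denoted as in \cite{RSY}. Throughout, $j>0$ and $(p,N)$ is $(2,4)$ or $(3,3)$. Put $F=\Q(\mu_N)$ and $C=\C_p$, with valuation $v(p)=1$. Let $\chi$ be the cyclotomic character; its Sen weight is $1$. We identify $\overline\Q_p$ with $\C$. In a normed space over $\Q_p$, the symbol $O(t)$ denotes an element of norm at most $p^{-t}$.

\textbf{Galois groups.} Let $G^0$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $p$. Let $G=G^0\rtimes\langle c\rangle$ be the Galois group of this extension over $\Q$. By class field theory, $(G^0)^{\rm ab}\cong\cO_{F,p}^\times/\mu(F)\cong\Z_p^2$. Hence $G^0$ has two generators, and a decomposition group at $p$ is all of $G$.

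\textbf{Eigenforms.} Let $X$ be the Siegel threefold of principal level $N$ over $\Q$. It has two geometric components, and $M_{k,j}(X)\cong M_{k,j}(\Gamma(N))^2$. Put
\[
w_k=j+2k-3,\qquad w=w_2=j+1.
\]
A cuspidal eigenform $g$ with $k\geq2$ has a semisimple four-dimensional $p$-adic representation $\rho_g$, unramified outside $p$. The trace of a geometric Frobenius at $\ell$ is the eigenvalue of $T(\ell)$. We have $\rho_g^\vee\otimes\nu\cong\rho_g$ and $\det\rho_g=\nu^2$, where $\nu$ is odd and $\nu\chi^{w_k}$ has finite order. The Sen weights are
\begin{equation}\label{weights}
0,\qquad-(k-2),\qquad-(j+k-1),\qquad-w_k.
\end{equation}
See \cite{We,Mok,Ws}. If $k\neq3$, no two of these numbers differ by $1$. Arthur's classification then shows that $g$ is of general type \textbf{(G)} or of Yoshida type \textbf{(Y)}.

\section{Sen operators}\label{sensec}
We first go through Sen's construction with explicit constants, and then apply it to a completed group ring of $G$.

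\subsection{An estimate}
Let $K=\Q_p(\mu_{p^2})$, $K_\infty=\Q_p(\mu_{p^\infty})$ and $e=[K:\Q_p]$. Put $\lambda=\frac1e+\frac1{p-1}$, so that $\lambda=\frac32$ for $p=2$ and $\lambda=\frac23$ for $p=3$. Let $\sigma\in G_K$ lift a generator of $\mathrm{Gal}(K_\infty/K)$.

Let $S$ be a Banach algebra over $\Q_p$, and let $\rho:G_K\to S^\times$ be a continuous homomorphism. Suppose that, for some $U\in(S\hot C)^\times$, the cocycle $U^{-1}\rho(h)h(U)$ is trivial on $G_{K_\infty}$ and takes at $\sigma$ a value $B_0\in S\otimes K$ close to $1$. Then the Sen operator of $\rho$ is
\[
\Theta=\log(B_1)/\log\chi(\sigma)\in S\hot C,\qquad B_1=UB_0U^{-1}.
\]
It is independent of $U$, insensitive to finite extensions of $K$, and functorial in $S$; see \cite{Sen}.

\begin{lemma}\label{senlemma}
Let $a,b>\lambda$. Suppose that $\rho(\sigma)=1+O(a)$, and that $\rho=1+O(b')$ on $G_{K_\infty}$ for some $b'>b+\frac1e$.
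\begin{enumerate}
\item An element $U$ as above exists, and $B_1=\rho(\sigma)+O(b)$.
\item Suppose also that $a\geq b$, and that $\rho-1\in S_0+O(2b+\frac2e)$ on $G_{K_\infty}$ for a closed subspace $S_0$ of $S$. Then $B_1-\rho(\sigma)\in S_0\hot C+O(2b-\frac1{p-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a'=b+\frac1e$. Let $H$ be an open normal subgroup of $G_{K_\infty}$. By Tate's theorem there is a $y\in\overline K{}^H$ of trace $1$ over $K_\infty$, with $v(y)$ as close to $0$ as we wish. Let $U_1=\sum h(y)\rho(h)$, summed over representatives of $G_{K_\infty}/H$. Then $U_1=1+O(a')$. If $H$ is small, the cocycle $U_1^{-1}\rho(h)h(U_1)$ is arbitrarily close to $1$ on $G_{K_\infty}$. Iterating, we get an element $U_2$, arbitrarily close to $U_1$, which trivializes $\rho$ on $G_{K_\infty}$. With $A=\rho(\sigma)-1$, we have
\[
U_2^{-1}\rho(\sigma)\sigma(U_2)=1+A+\alpha,\qquad\alpha\in S\hot\widehat K_\infty,\quad\alpha=O(a').
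\]

The ring $\cO_{K_\infty}$ is the direct sum of $\cO_K$ and of the spans of the primitive $p^n$-th roots of unity for $n\geq3$. Let $\pr$ be the projection to $K$. For each $n\geq3$, some power of $\sigma$ multiplies every primitive $p^n$-th root of unity by a primitive $p$-th root of unity. Hence, with $L=(\sigma-1)^{-1}(1-\pr)$, both $\pr$ and $(\zeta_p-1)L$ preserve $\cO_{K_\infty}$. These maps are $K$-linear. So $\pr$ lowers valuations by at most $\frac1e$, and $L$ by at most $\lambda$.

We look for $m$ with $\pr m=0$, and $\beta\in S\otimes K$, such that
\[
(1+A+\alpha)(1+\sigma m)=(1+m)(1+A+\beta).
\]
This equation is equivalent to
\[
\beta=\pr(\alpha+\alpha\,\sigma m),\qquad m=L(mA-A\,\sigma m+m\beta-\alpha-\alpha\,\sigma m).
\]
On the ball $m=O(a'-\lambda)$ the first formula gives $\beta=O(b)$. Since $a,b>\lambda$, the second then defines a contraction of this ball. Take its fixed point, and put $U=U_2(1+m)$ and $B_0=\rho(\sigma)+\beta$. Then
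\[
B_1-B_0=O(a'-\lambda+\min(a,b)),
\]
which proves (1).

In case (2), both $B_1-B_0$ and $\beta-\pr\alpha$ are $O(a'-\lambda+b)=O(2b-\frac1{p-1})$. Moreover $\alpha=(\sigma-1)(U_2-1)+O(a'+b)$. By the formula for $U_1$, the image of $\alpha$ in $(S/S_0)\hot\widehat K_\infty$ is therefore $O(a'+b)$. So the image of $\pr\alpha$ is $O(2b)$.
\end{proof}

\subsection{Invariant subspaces}
In $\Z_p[G]$, give weight $0$ to the group elements and weight $v(N)$ to $h-1$ for $h\in G^0$. If $p=2$, also give weight $1$ to $c-1$. Let $J^i$ be the ideal spanned by the products of total weight at least $i$. Let $\Lambda$ be the completion of $\Q_p[G]$ for the largest ultrametric seminorm in which $J^i$ is $O(0.99\,i)$ for all $i$.

Then $\Lambda$ is a Banach algebra. The map $G\to\Lambda^\times$ is continuous, since the lower $p$-central series of $G^0$ consists of open subgroups. Let $\Theta\in\Lambda\hot C$ be the Sen operator of $G_K\to\Lambda^\times$.

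\begin{proposition}\label{generate}
Let $\Lambda$ act continuously on a finite-dimensional $C$-vector space $V$. Then every subspace $V'$ stable under $\Theta$ and $c$ is stable under $G$.
\end{proposition}
\begin{proof}
Let $\mathcal A\subset\Lambda\hot C$ be the closed $C$-algebra generated by $\Theta$ and $c$, and put $\delta=0.99\,v(N)$. We claim that $G^0$ has topological generators $h_1,h_2$ with
\begin{equation}\label{approx}
h_1,h_2\in\mathcal A+O(\delta')\qquad\text{for some }\delta'>\delta.
\end{equation}

Let $p=2$, and let $\gamma$ be the image of $\sigma$ in $G$. Since $G^{\rm ab}=\Z_2^\times$, the group $G$ is generated by $\gamma$ and $c$, and $G_{K_\infty}$ maps into the closed normal subgroup generated by their commutator. This commutator is $1+O(2.97)$. Lemma~\ref{senlemma}(1), with $a=1.98$ and $b=2.4$, gives $\gamma=\exp(\Theta\log\chi(\sigma))+O(2.4)$. Take $h_1=\gamma$ and $h_2=c\gamma c$.

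Let $p=3$. As $c$ has order prime to $p$, there are generators $\gamma,z$ of $G^0$ with $c\gamma c=\gamma$, $czc=z^{-1}$ and $\chi(\gamma)=4$. We may assume that $\sigma$ maps to $\gamma^3$. Define $\psi:G^0\to\Z_3$ by $\psi(\gamma)=0$ and $\psi(z)=1$.

Let $u:(G^0)^{\rm ab}\cong1+3\cO_{F,3}$ be the character given by class field theory, normalized so that $u$ and $\bar u$ have Sen weights $1$ and $0$. Then $\psi=\theta\log(u/\bar u)$ for a constant $\theta$. Since $\log u(z)$ generates $3\sqrt{-3}\,\Z_3$, we have $v(\theta)=-\frac32$. The representation $h\mapsto z^{\psi(h)}$ has Sen operator $\theta\log z$. Consider
\[
\rho(h)=\begin{bmatrix}h&(h-z^{\psi(h)})/3\\0&z^{\psi(h)}\end{bmatrix}\in M_2(\Lambda).
\]
It is conjugate to its diagonal part, and its Sen operator has upper right entry $(\Theta-\theta\log z)/3$.

Put $Z=\gamma\log z-(\log z)\gamma$, so that $cZc=-Z$. For $h\in G_{K_\infty}$, the element $z^{-\psi(h)}h$ is a power of the commutator of $\gamma$ and $z$, modulo triple commutators. So the upper right entry of $\rho(h)$ is $O(0.98)$ and lies in $\Q_3Z+O(1.96)$. That of $\rho(\sigma)$ is $(\gamma^3-1)/3=\gamma-1+O(1.97)$.

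Apply Lemma~\ref{senlemma} with $a=0.98$ and $b=0.8$, taking for $S_0$ the matrices with upper right entry in $\Q_3Z$. We have $B_1=1+O(0.8)$, hence $\log B_1=B_1-1+O(1.4)$. The upper right entry $\Xi=\log(4)(\Theta-\theta\log z)$ of $\log B_1$ therefore satisfies
\[
\Xi=O(0.8),\qquad\Xi\in\gamma-1+CZ+O(1.1).
\]
Conjugation by $c$ fixes $\gamma$ and changes the signs of $\log z$ and $Z$. Hence
\[
z-1=\theta^{-1}\Theta+O(1.3),\qquad2(\gamma-1)=\log(4)(\Theta+c\Theta c)+O(1.1).
\]
This proves \eqref{approx}.

Now choose a norm on $V$ with $\|rx\|\leq\|r\|\,\|x\|$ for all $r\in\Lambda$. For an operator $A$, let $\epsilon(A)$ be the norm of the induced map $V'\to V/V'$. For $t\geq1$ put
\[
\|x\|_t=\max(\|x\|,\;t\cdot\mathrm{dist}(x,V')).
\]
Then $\|A\|_t\leq\max(\|A\|,t\epsilon(A))$, and passing to the new norm multiplies $\epsilon(A)$ by $t$.

Suppose that $V'$ is not stable under $G$. Choose $t\geq1$ with $t\max_i\epsilon(h_i)=p^{-\delta}$. In the new norm $h_i=1+O(\delta)$, hence $h=1+O(\delta)$ for all $h\in G^0$. The bounds on $c$ and $c-1$ persist because $\epsilon(c)=0$. So we still have $\|rx\|_t\leq\|r\|\,\|x\|_t$. Since $\mathcal A$ preserves $V'$, \eqref{approx} gives $t\epsilon(h_i)\leq p^{-\delta'}$ for both $i$. This is a contradiction.
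\end{proof}

\section{Cohomology of the Siegel threefold}\label{cohsec}
Every algebraic representation $V$ of $\GSp(4)$ over $\Z_p$ defines a lisse sheaf on $X$ which is constant modulo $N$. We let the standard representation correspond to $H^1$ of the universal abelian surface. \'Etale cohomology is taken over $\overline\Q$.

\subsection{The Galois action modulo $N$}
\begin{proposition}\label{small}
There is an \'etale map $Y\to X$ with dense image and the following property. For every $V$, the space $H^3(Y,V)[1/p]$ contains a Galois stable lattice on which $G_F$ acts trivially modulo $N$. If $p=2$, then $G_\Q$ acts on it trivially modulo $2$. This lattice and the image of $H^3(Y,V)$ are commensurable by a power of $p$ independent of $V$.
\end{proposition}
\begin{proof}
Let $p=3$. Let $Y$ be the moduli space of genus $2$ curves with a Weierstrass point and a full level $3$ structure. By the classical theory of Maschke and Burkhardt (see \cite{CCR}), $Y$ is the complement in $\mathbb P^3_F$ of $40$ planes defined over $F$, the mirrors of the reflection group $G_{32}$. By Brieskorn's theorem, the cohomology with $\F_3$-coefficients of such a complement is generated by the Kummer classes of ratios of the defining linear forms. So $G_F$ acts trivially on it. As $H^3(Y,V)/3$ embeds into $H^3(Y,\F_3)\otimes V/3$, we are done.

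Let $p=2$. For $2\leq n\leq5$, let $M_n$ be the variety over $\Q$ of tuples $(a_1,\dots,a_n)$ of distinct numbers with $a_1=0$ and $a_2=1$. Call a lisse $\Z_2$-sheaf $L$ on $M_n$ \emph{good} if $L/2$ is constant, and $L/4$ becomes constant after adjoining $\sqrt{-1}$ and all $\sqrt{a_i-a_l}$. We claim that the first higher direct image under $M_{n+1}\to M_n$ of a good sheaf $L$ is good.

Put $u_i=\sqrt{a_{n+1}-a_i}$. Let $\Pi=\pi_1(M_{n+1})$, and let $\Pi'$ be the subgroup fixing all the square roots. It surjects onto the analogous subgroup for $M_n$. Let $\Phi$ be the pro-$2$ fundamental group of a geometric fibre, with lower $2$-central series $\Phi\supset\Phi_2\supset\Phi_3$. It is free on loops $x_i$ around the $a_i$. The cover given by the $u_i$ is abelian over $M_{n+1}$, so $\Pi$ acts trivially on $\Phi/\Phi_2$.

Once $\sqrt{-1}$ and the $\sqrt{a_i-a_l}$ with $i,l\leq n$ are adjoined, the function $\sqrt{u_i}$ defines a cyclic cover of degree $4$. The function $\sqrt{u_i+u_l}$ defines a dihedral cover of degree $8$, because $(u_i+u_l)(u_i-u_l)=a_l-a_i$. These covers detect the basis $x_i^2$, $[x_i,x_l]$ of $\Phi_2/\Phi_3$, so $\Phi/\Phi_3$ embeds into the product of their groups. The group $\Pi'$ maps to the centre of each. Hence $\Pi'$ acts trivially on $\Phi/\Phi_3$.

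Let $\zeta:\Phi\to L$ be a cocycle. It is a homomorphism modulo $2$, so $\zeta(\Phi_2)\subset2L$. Also $\Phi_2$ acts trivially on $L/4$. For $x\in\Phi$ and $y\in\Phi_2$, both
\[
\zeta(y^2)=(1+y)\zeta(y)\qquad\text{and}\qquad\zeta(xy)-\zeta(yx)=(x-1)\zeta(y)-(y-1)\zeta(x)
\]
lie in $4L$. Thus $\zeta(\Phi_3)\subset4L$. It follows that $g\,\zeta(g^{-1}xg)\equiv\zeta(x)$ modulo $2L$ for $g\in\Pi$, and modulo $4L$ for $g\in\Pi'$. This proves the claim.

The Jacobian of $y^2=\prod_{i=1}^5(t-a_i)$ has rational $2$-torsion over $M_5$. The $2$-descent map sends these points to tuples of products of the $\pm(a_i-a_l)$. So the $4$-torsion becomes rational after adjoining the square roots. Let $Y\to M_5$ classify the level $4$ structures lifting a fixed level $2$ structure. It is a torsor under an elementary abelian $2$-group, and $V\otimes\psi$ is good for every character $\psi$ of this group. The fibres of $M_{n+1}\to M_n$ are affine curves, so $H^3(M_5,V\otimes\psi)$ is a threefold iterated first direct image, and is good. We take the image of $\bigoplus_\psi H^3(M_5,V\otimes\psi)$ as our lattice.
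\end{proof}

\subsection{From modular forms to cohomology classes}
Let $\Fl=\GSp(4)/P$ be the Lagrangian Grassmannian over $\Z_p$, with universal quotient $Q$ and canonical bundle $\kappa$. We identify equivariant bundles with $P$-modules. Put
\[
U_k=\Sym^jQ\otimes(\det Q)^{k-3},\qquad V_k=H^0(\Fl,U_k),\qquad d_k=\tfrac16(k-2)(j+k-1)w_k.
\]
For $k\geq3$, the rank of $V_k$ is $(j+1)d_k$.

We work on the pro-Kummer-\'etale site of a smooth toroidal compactification of $X_C$. The Hodge--Tate filtration \cite{PS,RC} defines a $P(\widehat\cO^+)$-torsor on it. So a $P$-module $U$ gives a sheaf $\underline U$, and there are maps $H^i(P,U)\to H^i(\underline U)$ compatible with cup products. We have $\underline{V_k}=V_k\otimes\widehat\cO^+$, and $\underline Q[1/p]$ is the Hodge bundle tensored with $\widehat\cO(-1)$. Thus
\[
H^0(\underline{U_k\otimes\kappa^{-1}})[1/p]=M_{k,j}(X)\otimes C(-w_k).
\]
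We call a form \emph{integral} if it lies in $H^0(\underline{U_k\otimes\kappa^{-1}})$. By the primitive comparison theorem \cite[Sect.~6]{DLLZ}, $H^3(\underline{V_k})$ is almost isomorphic to $H^3(X,V_k)\otimes\cO_C$.

Let $k\geq4$. Kempf vanishing and Serre duality give $R\Gamma(\Fl,U_k^\vee\otimes\kappa)=V_k^\vee[-3]$. Hence
\[
H^3(P,V_k\otimes U_k^\vee\otimes\kappa)=\mathrm{End}_{\GSp(4)}(V_k).
\]
Let $\eta_k$ correspond to the identity. Contracting a modular form with $\eta_k$ defines a map
\[
\Psi:M_{k,j}(X)\otimes C(-w_k)\longrightarrow H^3(X,V_k)\otimes C.
\]
On integral forms it is bounded independently of $k$.

In the other direction, recall that the $i$-th direct image of $\widehat\cO$ on the \'etale site of $X_C$ is $\Omega^i(-i)$ \cite[Prop.~3.23]{Sch1}. The class of the Hodge--Tate extension maps, up to sign, to the Kodaira--Spencer isomorphism \cite[Sect.~4]{RC}. The fundamental class $\eta\in H^3(P,\kappa)$ is a non-zero rational multiple of the third exterior power of this extension class. Hence $\eta$ identifies the automorphic bundle of $\kappa^{-1}$ with $\Omega^3(-3)$. The projection $V_k\to U_k$, followed by the edge map, now defines a map $E$ from $H^3(X,V_k)\otimes C$ to rigid analytic forms of weight $(k,j)$. It commutes with the Hecke operators. Its definition is \'etale local, so it factors through the image $\mathsf H_k$ of $H^3(X,V_k)\otimes C$ in $H^3(Y,V_k)\otimes C$.

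We give $\mathsf H_k$ the norm defined by the lattice of Proposition~\ref{small}. The $C$-linear Galois action on $\mathsf H_k$ is unramified outside $p$. It therefore factors through $G$, and $J^i$ acts by operators that are $O(i)$. In particular $\Lambda$ acts on $\mathsf H_k$.

\begin{lemma}\label{ES}
Let $k\geq4$. Then $E\Psi=d_k$. The operator $\Theta$ on $\mathsf H_k$ is semisimple, with eigenvalues among \eqref{weights}. If $\pi_k$ is the projector for the eigenvalue $-w_k$, then $\pi_k\Psi=\Psi$ and $E\pi_k=E$.

The cusp forms have a basis of eigenforms $g$ such that $\Psi(g)$ lies in a subrepresentation $R_g\subset\mathsf H_k$ on which $\pi_k$ has rank one. We have $R_g\cong\rho_g$ if $\rho_g$ is irreducible. Otherwise $\dim R_g\leq4$, and $R_g$ is not irreducible of dimension $4$.
\end{lemma}
\begin{proof}
The projection $V_k\to U_k$ sends $\eta_k$ into $H^3(P,\mathrm{End}(U_k)\otimes\kappa)[1/p]$, which is spanned by $\mathrm{id}\otimes\eta$. Taking the trace on $\mathrm{End}(U_k)$ induces the Serre pairing $V_k\otimes V_k^\vee\to\Z_p$, which sends the identity to $(j+1)d_k$. So the image of $\eta_k$ is $d_k\,\mathrm{id}\otimes\eta$, and $E\Psi=d_k$.

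By \cite[Chap.~VI]{FC}, the space $H^3(X,V_k)[1/p]$ is Hodge--Tate with weights \eqref{weights}, and the last weight has multiplicity $\dim M_{k,j}(X)$. Both $\Psi$ and $E$ commute with the semilinear action of $G_{\Q_p}$. Hence $\Psi$ is an isomorphism onto the $(-w_k)$-eigenspace, and $E$ kills the other eigenspaces. Since $E$ commutes with Hecke operators, so does $\Psi$.

The coefficient system is regular. So the part of $H^3(X,V_k)$ with cuspidal Hecke eigenvalues is a direct sum of the Galois modules attached to finite parts of cuspidal representations. By \cite{We} and multiplicity one, these modules have distinct Hodge--Tate weights. They have semisimplification $\rho_g$ in type \textbf{(G)}, and dimension $2$ in type \textbf{(Y)}. Take for $R_g$ the images of the summands in which $-w_k$ occurs.
\end{proof}

\subsection{Raising the weight}
Fix a generator of $\Z_p(1)$, a non-zero integral cusp form $f$ of weight $(2,j)$, and a point $x\in Y(\overline\Q_p)$ with $f(x)\neq0$. Choose a Pl\"ucker coordinate $\xi\in H^0(\Fl,\det Q)$ which generates $\underline{\det Q}$ at $x$. Modulo $p$, it defines a global section of this sheaf.

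By the construction in the proof of \cite[Thm.~IV.3.1]{Sch2}, at some finite level $\xi\bmod p$ is a section of an ample line bundle on a formal model of the minimal compactification. A power of it therefore lifts to an integral modular form. Taking the norm to $X$, we get an integral scalar-valued form $s$, of some weight $a$, with
\[
s\equiv\xi^a\pmod p.
\]
From now on $k=2+an$. Replacing $s$ by a power, we may assume that $a\geq2$ and that $v(d_k)-v(n)$ is independent of $n\geq1$.

\begin{lemma}\label{limit}
The maps $y\mapsto(s^{-n}Ey)(x)$ on $\mathsf H_k$ are bounded independently of $n\geq1$. For $n=p^m$, the norm of $\Psi(fs^n)$ tends to $0$ as $m\to\infty$.
\end{lemma}
\begin{proof}
On a small affinoid neighbourhood $Y_0$ of $x$, the form $s$ generates $\underline{\det Q}^a$. So division by $s^n$ identifies $\underline{U_k}$ with $\underline{U_2}$ there. On integral classes, our maps thus factor through one fixed map from $H^3(Y_0,\underline{U_2})$ to the fibre at $x$. This map has bounded image, by the local computation behind \cite[Prop.~3.23]{Sch1}.

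Let $n=p^m$ and $V'=H^0(\Fl,(\det Q)^{an})$. Then $\xi^{an}$ is a global section of the local system $V'/p^m$, and it maps to $s^n$ modulo $p^m$. Modulo $p^m$, contraction with $fs^n$ therefore factors through the map of sheaves induced by
\[
V_k\otimes U_k^\vee\otimes\kappa\longrightarrow V_k\otimes V'^\vee\otimes U_2^\vee\otimes\kappa.
\]
The bundle $U_2$ is induced from the weight $(j-1,-1)$, whose pairing with a simple coroot is $-1$. Hence $U_2$ and its Serre dual have no cohomology over $\Z_p$. So the $P$-module on the right has no cohomology, and $\eta_k$ maps to zero. Thus $\Psi(fs^n)$ is divisible by $p^m$ in $H^3(\underline{V_k})$.
\end{proof}

\section{General type}\label{Gsec}
In this section $f\in S_{2,j}(X)$ is an eigenform, scaled to be integral, and $\rho=\rho_f$. We show that $\rho$ is reducible, and then that this is impossible in type \textbf{(G)}.

\subsection{Reducibility}
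\begin{proposition}\label{reducible}
The representation $\rho$ is reducible over $C$.
\end{proposition}
\begin{proof}
Suppose not. There is a multilinear polynomial over $\Z$ in non-commuting variables whose values on $4\times4$ matrices are scalar and not all zero \cite{Ra}. It vanishes on smaller matrices, hence also on matrices with a common proper non-zero invariant subspace. Substitute $r_0rr_1$ for its first variable, and fixed elements of $G_\Q$ for $r_0$, $r_1$ and the other variables. This gives a linear map
\[
\mathsf P(r)=\sum_ia_irb_i\qquad\text{on }\Z_p[G_\Q].
\]
By Burnside's theorem, the functions $\tr\rho(\mathsf P(r))$, for finitely many such $\mathsf P$, span the matrix coefficients of $\rho(r)$.

Let $T_k(r)$ be the operator on cusp forms of weight $(k,j)$ that multiplies each eigenform $g$ by $\tr\rho_g(r)$. For $n\geq0$ put
\[
\phi_n(r)=\big(s^{-n}\,T_k(\mathsf P(r))(fs^n)\big)(x).
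\]
In particular $\phi_0(r)=\tr\rho(\mathsf P(r))\,f(x)$. We estimate $\phi_n$ in two ways.

First, $T(\ell)$ is $\ell^{-3}$ times a sum of pullbacks along isogenies of degree prime to $p$. These preserve the integral structure and $\xi\bmod p$. So $(s^{-n}T(\ell)(fs^n))(x)$ is a sum of terms $yu^n$ with $y=O(0)$ and $u=1+O(1)$, both independent of $n$. By Chebotarev's theorem it follows that, for all $r\in\Z_p[G_\Q]$,
\begin{equation}\label{diff}
\sum_{l=0}^i(-1)^l\binom il\phi_{n+l}(r)=O(i),\qquad\phi_{p^m}(r)-\phi_0(r)=O(m).
\end{equation}

Second, $\mathsf P(r)$ acts on each $R_g$ in Lemma~\ref{ES} by the scalar $\frac14\tr\rho_g(\mathsf P(r))$; both are zero if $\rho_g$ is reducible. Hence
\begin{equation}\label{etale}
\phi_n(r)=\frac4{d_k}\big(s^{-n}E\,\mathsf P(r)\,\Psi(fs^n)\big)(x)\qquad(n\geq1).
\end{equation}
So these $\phi_n$ factor through $\Z_p[G]$. By \eqref{diff} the same holds for $\phi_0$, and therefore for $\rho$.

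Let $r\in J^i$ with $i\geq1$. By \eqref{etale} and Lemma~\ref{limit}, we have $\phi_n(r)=O(i-v(n)-c_1)$ for $n\geq1$, with a constant $c_1\geq0$. If $n$ is $0$ or a power of $p$, then $v(n+l)\leq\log_p(2l)$ for $l\geq1$. The first formula in \eqref{diff} now gives
\begin{equation}\label{uniform}
\phi_n(r)=O(i-\log_p(2i)-c_1)\qquad\text{for }n\in\{0,p,p^2,\dots\}.
\end{equation}
Thus these $\phi_n$ extend to $\Lambda\hot C$, with a common bound. The case $n=0$ shows that $\rho$ extends to a continuous representation of $\Lambda$. Moreover $\phi_{p^m}\to\phi_0$ pointwise on $\Lambda\hot C$.

Next we show that $\rho(\Theta)$ is semisimple. Put
\[
q_k=\Theta(\Theta+k-2)(\Theta+j+k-1).
\]
It acts on $\mathsf H_k$ as $-6d_k\pi_k$. Let $b=\sum_ib_ia_i$. On $R_g$ the operator $\mathsf P(\pi_k)$ is the scalar $\frac14\tr(\pi_kb)$. Since $\pi_k$ has rank one there, $\pi_kb\Psi(g)=\tr(\pi_kb)\Psi(g)$. Hence $4E\,\mathsf P(\pi_k)\Psi=Eb\Psi$ on cusp forms, and \eqref{etale} becomes
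\[
\phi_n(q_k)=-6\big(s^{-n}Eb\Psi(fs^n)\big)(x).
\]
Take $n=p^m$ and let $m\to\infty$. The right side tends to $0$ by Lemma~\ref{limit}, and $q_k\to q_2$. So $\phi_0(q_2)=0$ for every $\mathsf P$, which means that $\Theta^2(\Theta+w)$ acts as zero in $\rho$. Since $\rho^\vee\otimes\nu\cong\rho$, so does $\Theta(\Theta+w)^2$. Therefore $\Theta(\Theta+w)$ acts as zero.

Thus $\iota=1+2\rho(\Theta)/w$ is an involution. If $y$ is an eigenvector of $\rho(c)\iota$, then $y$ and $\rho(c)y$ span a subspace stable under $c$ and $\Theta$. By Proposition~\ref{generate} it is stable under $G$. This is a contradiction.
\end{proof}

\subsection{The reducible case}\label{redsec}
\begin{theorem}\label{noG}
Let $j>0$. Every cuspidal automorphic representation of $\GSp(4,\A)$ contributing to $S_{2,j}(\Gamma(3))$ or $S_{2,j}(\Gamma(4))$ is of type \textbf{\textup{(Y)}}.
\end{theorem}
\begin{proof}
Suppose that $f$ is of type \textbf{(G)}. Let $\Pi$ be its unitary cuspidal transfer to $\GL(4)$. By \cite{Kim}, $\wedge^2\rho\otimes\nu^{-1}$ corresponds to $1\boxplus\Sigma$, where $\Sigma$ is a self-dual isobaric sum of unitary cuspidal representations. All $L$-functions below are partial and unitarily normalized.

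\emph{The constituents.} By the Jacquet--Shalika bound, the Satake parameters of $\Pi_\ell$ have absolute value strictly between $\ell^{-1/2}$ and $\ell^{1/2}$. A character of $G_\Q$ of integral Sen weight is a power of $\chi$ up to finite order. Hence $\rho$ has no constituent of dimension one, and none of dimension two with equal Sen weights. By Proposition~\ref{reducible}, $\rho=\rho_1\oplus\rho_2$, where each $\rho_i$ is irreducible with Sen weights $0,-w$.

Write $\det\rho_1=\nu\psi$ with $\psi$ of finite order. We claim that $\psi=1$. Suppose not. The representation $\rho_1^\vee\nu\cong\rho_1\psi^{-1}$ is $\rho_1$ or $\rho_2$. In the first case both $\rho_i$ are induced from algebraic Hecke characters, contradicting the cuspidality of $\Pi$. In the second case, with $R=\rho_1\otimes\rho_1^\vee$,
\[
\wedge^2\rho\otimes\nu^{-1}=\psi\oplus\psi^{-1}\oplus R,\qquad\rho\otimes\rho^\vee=R\oplus R\oplus R\psi\oplus R\psi^{-1}.
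\]
By the first identity, $L(s,R)$ and $L(s,R\psi^{\pm1})$ are meromorphic, and the last two are complex conjugate on the real axis. By the second, $L(s,\Pi\times\Pi^\vee)$ has even order at $s=1$. But it has a simple pole there. So $\psi=1$, and both $\rho_i$ are odd.

\emph{One constituent is de Rham.} Choose a solvable totally real field $L$ such that the base change $\Pi_L$ is cuspidal and has Iwahori-fixed vectors above $p$. By \cite{GT}, it comes from a cuspidal representation of $\GSp(4,\A_L)$ that is generic above $p$ and holomorphic at infinity. Fix a place $u\mid p$, with residue field of order $p^d$. Normalize the Frobenius eigenvalues of the local parameter at $u$ so that their valuations add up to $2dw$. Let $\alpha$ be one of least valuation, so that $v(\alpha)\leq dw/2$. Its eigenvectors are killed by monodromy. By the tables of Jacquet modules in \cite[App.~A]{RS}, it is the first eigenvalue of a refinement.

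A refined holomorphic cusp form lies on a component of the eigenvariety that has the dimension of weight space \cite[Sect.~6.9]{BP}. On this component, classical forms of regular weight, unramified above $p$, accumulate. The crystalline period belonging to the first eigenvalue of the refinement persists at every point of such a family \cite{Ki}, \cite[Thm.~6.3.9]{KPX}; compare \cite[Sect.~6.11]{BP}. Hence, after renumbering,
\[
D_{\rm cris}(\rho_1|_{G_{L_u}})^{\varphi^d=\alpha}\neq0.
\]
The space $\mathrm{Fil}^wD_{\rm dR}(\rho_1)$ is one-dimensional in any case. If $\rho_1$ were not de Rham, this would be all of $D_{\rm dR}(\rho_1)$. The inequality $t_H\leq t_N$, valid for $D_{\rm cris}$ of any representation, would then give $dw\leq v(\alpha)$, which is false. So $\rho_1$ is de Rham.

\emph{Conclusion.} An odd irreducible two-dimensional representation of $G_\Q$ that is finitely ramified and de Rham with distinct weights is modular up to twist. See \cite{Zh} for $p=3$ and \cite{OAI} for $p=2$, or the first remark below. So $\rho_1$ corresponds to a cuspidal representation $\mu$ of $\GL(2,\A)$, with central character $\omega$, say. On Satake parameters we have $\Sigma=1\oplus(\rho_1^\vee\otimes\rho_2)$, and therefore $\mu^\vee\otimes\Pi=\mathrm{Ad}\,\mu\oplus\Sigma$. Tensoring with $\mathrm{Ad}\,\mu$ gives
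\[
L(s,(\Sym^3\mu\otimes\omega^{-2})\times\Pi)\,L(s,\mu^\vee\times\Pi)=L(s,\mathrm{Ad}\,\mu\times\mathrm{Ad}\,\mu)\,L(s,\mathrm{Ad}\,\mu\times\Sigma).
\]
All the representations here are automorphic \cite{KS}, and the right side has a pole at $s=1$. Hence $\Pi$ is a twist of $\Sym^3\mu$. This is impossible, since $\Sym^3\rho_1$ has four distinct Sen weights.
\end{proof}

\emph{Remark:} The modularity of $\rho_1$ also follows from earlier work. By theorems of Tate and Serre, $\rho_1$ is residually reducible, so it factors through $G$ and stays irreducible on $G_{\Q_p}$. The universal ring of odd two-dimensional pseudo-representations of $G$ is a quotient of $\Z_p[[x_1,x_2,x_3]]$. It maps onto the $p$-adic Hecke algebra of tame level one, which has dimension at least $4$ by the infinite fern of Gouv\^ea and Mazur. So $\rho_1$ is pro-modular, and \cite[Sect.~6.3]{Pan1} and \cite[Thm.~1.1.2]{Pan2} apply.

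\emph{Remark:} Theorem~\ref{noG} fails for $\Gamma(5)$ and $\Gamma(8)$. Over $\Q(\sqrt5)$ or $\Q(\sqrt2)$, the number of Hilbert cusp eigenforms of level one and even parallel weight $j+2$ grows quadratically, while the number of base changes grows linearly. The remaining forms lift to Siegel forms of weight $(2,j)$ and type \textbf{(G)} \cite{JR}. At the ramified prime such a lift is a principal series induced from characters of conductor dividing $5$, respectively $8$. It thus has vectors of that principal level.

\section{Theta series and dimension formulas}\label{thetasec}
For $\varphi\in\C[D^2]$ and $h\in\cH_j$, put
\[
\vartheta(\varphi\otimes h)\begin{bmatrix}\tau&z\\z&\tau'\end{bmatrix}=\sum_{x,y\in\cO}\varphi(x,y)\,h(\xi_1x+\xi_2y)\,e^{2\pi i(\nr(x)\tau+\tr(x\bar y)z+\nr(y)\tau')/N}.
\]
This is an element of $M_{2,j}(\Gamma(N))$, with values in the forms of degree $j$ in $\xi_1,\xi_2$.

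\begin{theorem}\label{main}
Let $N\in\{3,4\}$ and $j>0$. Then
\[
\vartheta:(\C[D^2]\otimes\cH_j)^W\longrightarrow M_{2,j}(\Gamma(N))
\]
is an isomorphism of representations of $\Sp(4,\Z/N\Z)$. Both formulas \eqref{maineq} hold for every group $\Gamma$ between $\Gamma(N)$ and $\Sp(4,\Z)$.
\end{theorem}
\begin{proof}
Let $\mathrm O$ be the orthogonal group of $(B,\nr/N)$. A $\Gamma(N)$-fixed vector in the Weil representation $\mathcal S(B_p^2)$ is supported on $\cO_p^2$, because $B_p$ is anisotropic, and so is its Fourier transform. Hence $\mathcal S(B_p^2)^{\Gamma(N)}=\C[D^2]$. The genus of $\cO$ has one class, and $\mathrm O(\Q_p)$ is compact. Therefore
\[
(\mathcal S(B_p^2)\otimes\cH_j)^W=\bigoplus_\sigma\theta(\sigma_p),
\]
where $\sigma$ runs through the automorphic representations of $\mathrm O(\A)$ that are unramified outside $p$ and have $\sigma_\infty=\cH_j$. Each local lift $\theta(\sigma_p)$ is irreducible or zero, and $\vartheta$ is the global theta lift.

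\emph{Injectivity.} The standard $L$-function of $\sigma$ is $L(s,\mu_1\times\mu_2^\vee)$, for two cusp forms of weight $j+2$. It does not vanish at $s=1$. So the global lift is non-zero whenever all local lifts are \cite{Ro,GQT}, and $\vartheta$ is injective.

\emph{Cusp forms.} Let $\pi$ be an irreducible cuspidal representation of $\Sp(4,\A)$ contributing to $S_{2,j}(\Gamma(N))$. By Theorem~\ref{noG}, its standard $L$-function is $\zeta(s)L(s,\mu_1\times\mu_2^\vee)$ with $\mu_1\not\cong\mu_2$, and has a simple pole at $s=1$. By \cite[Thm.~7.2.5]{KR}, $\pi$ has a non-zero theta lift to the orthogonal group of some quaternary space of trivial discriminant. This space is split at all $\ell\neq p$, since $\pi_\ell$ is unramified. It is positive definite by the conservation relation \cite{SZ}, since $\pi_\infty$ is a lift from $\mathrm O(4,0)$. So it is $B$, and $\pi$ is not orthogonal to the image of $\vartheta$.

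The non-cuspidal theta series have $\mu_1=\mu_2$, so their Hecke eigenvalues differ from those of every such $\pi$. It follows that the image of $\vartheta$ contains $S_{2,j}(\Gamma(N))$.

\emph{Non-cusp forms.} Since $j>0$, the $\Phi$-operator produces elliptic cusp forms of weight $j+2$. There is no non-trivial even Dirichlet character modulo $N$. Hence $\Phi$ maps the $\Sp(4,\Q_p)$-module generated by $M_{2,j}(\Gamma(N))$ into $\bigoplus_\tau1\rtimes\tau_p$. Here $\tau$ runs through the cuspidal representations of $\SL(2,\A)$ of weight $j+2$ that are unramified outside $p$. The image is a sum of subrepresentations $I_\tau\subset1\rtimes\tau_p$.

Each $I_\tau$ is proper. Indeed, restrict a form to the diagonal. The coordinate that survives under $\Phi$ has weight $2$ in the second variable. By the residue theorem, its constant terms in that variable add up to zero. So integration over $1\times\SL(2,\Z_p)$ kills $I_\tau$, whereas it does not kill $1\rtimes\tau_p$.

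By \cite{ST}, the unitary representation $1\rtimes\tau_p$ has length at most two, and is irreducible unless $\tau_p$ is square-integrable. So if $I_\tau\neq0$, then $I_\tau$ is irreducible and $\tau$ is a theta lift from $\mathrm O$. Applying $\Phi$ to theta series of degree two gives those of degree one. Hence the theta series of $p$-power level map onto a non-zero subrepresentation of $1\rtimes\tau_p$. Its sum with $I_\tau$ is proper, by the same argument, so it equals $I_\tau$. Taking $\Gamma(N)$-invariants shows that $\vartheta$ is surjective. This also proves the first formula in \eqref{maineq}.

\emph{The second formula.} We pass to similitude groups. This doubles both sides, since the second component of $X$ contributes the complex conjugate representation. The automorphic forms on $\mathrm{GO}(B)$ decompose according to unordered pairs $\{\mu_1,\mu_2\}$; see \cite{Ro}.

If $\mu_1\neq\mu_2$, the theta lifts are cuspidal. The summand is induced from the adelic points of the identity component, so it is isomorphic to its twist by the sign character at $\infty$.

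If $\mu_1=\mu_2$, the constituents are $\bigotimes\sigma_v^{\epsilon_v}$ with signs satisfying $\prod\epsilon_v=1$. The representation $\sigma_v^-$ has no lift to $\GSp(4)$, and the lift of $\bigotimes\sigma_v^+$ contains no cusp form. So this summand contributes only non-cusp forms when $\epsilon_\infty=1$, and nothing when $\epsilon_\infty=-1$.

Replacing $\cH_j$ by $\cH_j\otimes\det$ therefore retains exactly the cuspidal contribution.
\end{proof}

\begin{corollary}
For $j>0$, the dimensions of $M_{2,j}(\Gamma)$ and $S_{2,j}(\Gamma)$ are as given in Table~\ref{series}. Moreover $M_{2,j}(\Gamma)=0$ if $\Gamma$ is $M(4)$, or $\Gamma_0'(n)$ with $n\leq4$, or $K(n)$ with $n\mid9$ or $n\mid16$.
\end{corollary}
\begin{proof}
We have $\sum_j\tr(g|\cH_j)t^j=(1-t^2)/\det(1-tg)$. For $\Gamma=\Gamma(N)$, the two generating series are therefore
\begin{equation}\label{molien}
\frac{1-t^2}{|W|}\sum_{g\in W}\frac{|D^g|^2\det(g)^\epsilon}{\det(1-tg)},\qquad\epsilon=0,1.
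\end{equation}
For every $\Gamma$, the substitution $t\mapsto1/t$ interchanges the two series up to the factor $-t^2$.

For $N=4$ we have $W=W(F_4)$ and $D=D_4^*/2D_4$. The numbers $|D^g|=|D/(g-1)D|$ are listed in Table~\ref{classes}.

For $N=3$ the lattice is $A_2\oplus A_2$, and $W$ acts on $D=\F_3^2$ by signed permutations, with kernel $W(A_2)^2$. The invariants of this kernel have degrees $2,2,3,3$. So \eqref{molien}, for $\epsilon=0$, equals
\[
\frac1{8(1-t^2)}\Big(\frac{81}{(1-t^3)^2}+\frac1{(1+t^3)^2}+\frac{18}{1-t^6}\Big)+\frac1{8(1+t^2)}\Big(\frac{18}{1-t^6}+\frac2{1+t^6}\Big).
\]

The other groups in the table contain a conjugate of $\Gamma(2)$. On $\C[D^2]^{\Gamma(2)}=\C[\F_4^2]$, the group $W$ acts through $W/W(D_4)=S_3$. The trivial, two-dimensional and sign representations of $S_3$ occur in $\bigoplus\cH_j$ with numerators $1$, $t^4+t^8$ and $t^{12}$. Their theta lifts are of types VIb, VIIIb and Va$^*$, and the dimensions of their fixed spaces are given in \cite[Sect.~2.3]{RSY}.

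Each group in the last assertion has a conjugate containing $\SL(2,\Z)\times1$ and one of $\Gamma(3)$, $\Gamma(4)$. But $\C[D]$ has no non-zero $\SL(2,\Z)$-invariant vector, since $B_p$ contains no self-dual even lattice.
\end{proof}

\appendix
\section{Tables}
\begin{table}[ht]\centering
\caption{Dimension formulas. For $j>0$, $\dim M_{2,j}(\Gamma)$ is the coefficient of $t^j$ in $P(t)/\Delta(t)$, and $\dim S_{2,j}(\Gamma)$ is that in $t^dP(1/t)/\Delta(t)$. For $\Gamma(3)$, take $d=20$ and $\Delta=(1-t^4)(1-t^6)(1-t^{12})$. Otherwise take $d=24$ and $\Delta=(1-t^6)(1-t^8)(1-t^{12})$.}\label{series}
\medskip
$\begin{array}{cl}\toprule
\Gamma&P(t)\\\midrule
\Gamma(4)&50+40t+90t^2+100t^3+200t^4+180t^5+270t^6+260t^7\\
&\quad+\,335t^8+300t^9+360t^{10}+320t^{11}+316t^{12}+280t^{13}+270t^{14}\\
&\quad+\,220t^{15}+165t^{16}+140t^{17}+90t^{18}+60t^{19}+30t^{20}+20t^{21}\\\midrule
\Gamma(3)&15+10t^2+20t^3+20t^5+20t^6+21t^8+20t^9+20t^{11}+6t^{12}+10t^{14}\\\midrule
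\Gamma(2)&5+5t^4+5t^8+t^{12}\\
\Gamma_0^*(4)&3+t^4+t^8+t^{12}\\
\Gamma_0(4)&3+t^4+t^8\\
\Gamma_0(2),\ B(2)&1\\\bottomrule
\end{array}$
\end{table}

\begin{table}[ht]\centering
\caption{Dimensions for low weights.}
\medskip
$\begin{array}{ccccccccccc}\toprule
j&1&2&3&4&5&6&7&8&9&10\\\midrule
M_{2,j}(\Gamma(4))&40&90&100&200&180&320&300&475&440&650\\
S_{2,j}(\Gamma(4))&0&0&20&30&60&90&140&165&240&300\\
M_{2,j}(\Gamma(3))&0&10&20&15&20&45&20&46&60&45\\
S_{2,j}(\Gamma(3))&0&0&0&0&0&10&0&6&20&10\\\bottomrule
\end{array}$
\end{table}

\begin{table}[ht]\centering
\caption{The elements of $W(F_4)$, sorted by characteristic polynomial ($\Phi_n$ is the $n$-th cyclotomic polynomial). A pair $(m,n)$ stands for $m$ elements $g$ with $|D^g|=n$.}\label{classes}
\medskip
$\begin{array}{ll|ll|ll}\toprule
\Phi_1^4&(1,64)&\Phi_1\Phi_2\Phi_3&(96,4),(96,2)&\Phi_3^2&(16,1)\\
\Phi_1^3\Phi_2&(12,32),(12,16)&\Phi_1\Phi_2\Phi_4&(72,8),(72,4)&\Phi_4^2&(12,4)\\
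\Phi_1^2\Phi_2^2&(18,16),(72,8)&\Phi_1\Phi_2\Phi_6&(96,4),(96,2)&\Phi_6^2&(16,1)\\
\Phi_1^2\Phi_3&(32,16),(32,4)&\Phi_2^4&(1,16)&\Phi_8&(144,2)\\
\Phi_1^2\Phi_4&(36,8)&\Phi_2^2\Phi_4&(36,8)&\Phi_{12}&(96,1)\\
\Phi_1\Phi_2^3&(12,16),(12,8)&\Phi_2^2\Phi_6&(64,4)\\\bottomrule
\end{array}$
\end{table}

\clearpage
\end{document}
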